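\documentclass{scrartcl}
\KOMAoptions{paper=letter}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\setlist[enumerate]{label=(\arabic*),leftmargin=*}
\newcommand{\sd}{\mathit{SD}}
\newcommand{\tri}{\mathit{TRI}}

\title{Efficient and Weakly Strategyproof Randomized Voting Is Controlled by Nine Voters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A social decision scheme (SDS) turns the preferences of the voters into a lottery over the alternatives. When preferences are strict, mild notions of strategyproofness allow for SDSs that are fair, efficient, and decisive. We prove that these possibilities disappear once voters may report ties. If there are at least five alternatives, every \emph{ex ante} efficient and weakly strategyproof SDS has a fixed group of at most nine voters that can enforce any alternative with probability~$1$, however large the electorate is. No symmetry axiom is assumed, and nine cannot be replaced by two. We also show that no such SDS is anonymous if there are at least four voters. This answers a question of \citet{ABB13}, which had previously been settled only for neutral SDSs. The proofs are elementary and need no computer. Finally, for strict preferences, we construct a weakly strategyproof SDS that is both Condorcet-consistent and \emph{ex post} efficient, which resolves a problem left open by \citet{BL25}.
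\end{abstract}

\textbf{Keywords:} Randomized Social Choice, Strategyproofness, Efficiency, Decisive Groups\medskip

\textbf{JEL Classification Code:} D71

\section{Introduction}

A voting rule should not reward lies, it should not choose an outcome that everybody would like to replace, and it should not put the decision into the hands of a few people. For deterministic rules and three or more alternatives, the first two goals already force a dictatorship \citep{Gib73,Sat75}. Randomized rules, known as \emph{social decision schemes (SDSs)}, offer more room. How much more depends on what counts as a successful lie. If it suffices that a lie pays off for \emph{some} utility function that fits the voter's ranking, then the only efficient and strategyproof SDSs for strict preferences are random dictatorships \citep{Gib77}.

This has motivated the study of milder incentive requirements. \citet{Led25} introduces $U$-strategyproofness, which only rules out profitable lies for the utility functions in a given set $U$. He finds fair SDSs that always elect the favorite of a large majority and that are $U$-strategyproof when voters care mostly about their first choice. His negative results point to voters who are almost indifferent between alternatives as the source of manipulability. Milder still is \emph{weak strategyproofness} \citep{PS86}, which only forbids lies that pay off for \emph{all} utility functions that fit the voter's ranking. It follows from $U$-strategyproofness whenever $U$ contains a utility function for each preference relation. An impossibility theorem for weak strategyproofness therefore marks the limit of this whole approach.

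It is thus natural to ask what weak strategyproofness permits when voters can be exactly indifferent. \citet{ABB13} asked whether any anonymous SDS is then weakly strategyproof and \emph{ex ante} efficient. \citet{BBEG18} used an SMT solver to show that the answer is negative for neutral SDSs, i.e., SDSs that treat all alternatives symmetrically, and they left open whether neutrality can be dropped. A theorem of this kind says that perfect symmetry is out of reach. Unlike the Gibbard--Satterthwaite theorem, it does not say how unfair a rule has to be. For all that was known, a fixed tie-breaking order or slightly unequal voter weights could have been enough to avoid the impossibility.

\paragraph{Contribution.} We show that efficiency and weak strategyproofness alone concentrate power in a bounded number of voters. Call a group \emph{decisive} if it can enforce any alternative with probability~$1$, and \emph{nominating} if it can secure a positive probability for any alternative, in both cases regardless of what the others report. For $m$ alternatives and $n$ voters, our results are as follows.

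\begin{enumerate}
\item If $m\geq 5$, every \emph{ex ante} efficient and weakly strategyproof SDS has a decisive group of at most nine voters (Theorem~\ref{thm:main}). These voters prevail even against the unanimous opposition of millions. The bound comes from two structural facts: there are never four disjoint nominating groups, and every minimal nominating group has at most three members. We complement this with an efficient and strategyproof SDS whose smallest decisive group has three voters (Theorem~\ref{thm:tri}).
\item If $m\geq 5$ and $n\geq 4$, no anonymous SDS is \emph{ex ante} efficient and weakly strategyproof (Theorem~\ref{thm:anon}). This answers the question of \citet{ABB13} without neutrality. On the way, we prove that even under \emph{ex post} efficiency, one part of every partition of the voters into three groups is nominating (Theorem~\ref{thm:three}). Theorems~\ref{thm:main} and~\ref{thm:anon} carry over to rules that elicit utilities, on every domain that represents each preference relation at least once (Corollary~\ref{cor:cardinal}).
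\item Ties are essential. For strict preferences, we give an anonymous and weakly strategyproof SDS that is Condorcet-consistent and \emph{ex post} efficient (Theorem~\ref{thm:cond}). \citet{BL25} ruled out such SDSs in two natural classes and suggested that none might exist.
\end{enumerate}

\paragraph{Related Work.} The closest result is the theorem of \citet{BBEG18}: for $m\geq4$ and $n\geq4$, no anonymous and neutral SDS is \emph{ex ante} efficient and weakly strategyproof. It followed impossibilities for narrower classes of SDSs \citep{ABB13,ABB14,BBS16}, and \citet{BL25} later proved it by hand, again using both symmetry axioms. We need one more alternative, but neither axiom for our main theorem. \citet{BL25} also show that a weakly strategyproof and \emph{ex post} efficient SDS that only returns uniform lotteries randomizes over the favorites of at most two fixed voters. Such bi-dictatorships are familiar from set-valued social choice \citep{Fel80,BDS01} and its randomized version \citep{KKS26}. These results rest on strong assumptions about how the final winner is drawn from a set, whereas we allow arbitrary lotteries.

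For dichotomous preferences, \citet{BBPS21} settled a problem of \citet{BMS05} with a SAT solver: if $m\geq4$ and $n\geq6$, no efficient and strategyproof rule gives every voter a positive share. In our terms, this excludes six disjoint nominating groups. It does not restrict rules under which only large groups are nominating, and dealing with those is what our bound on minimal nominating groups is for. The deviation in Steps~2 and~3 of the proof of Theorem~\ref{thm:main} is adapted from the short argument that \citeauthor{BBPS21} give for anonymous and neutral rules. We replace their symmetry assumptions by a counting and parity argument.

Finally, we borrow the language of decisive and nominating groups from \citet{BBL22}, who prove for set-valued rules that a group is nominating exactly if its complement is not decisive. The conflict between strategyproofness and respect for large majorities goes back to \citet{Ben02}, and \citet{Led25} quantifies it in terms of the gaps between the voters' utilities.

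\section{Preliminaries}\label{sec:prelim}

There is a set $N=\{1,\dots,n\}$ of voters and a set $A$ of $m$ alternatives. Each voter $i$ reports a \emph{preference relation} $\succsim_i$, which is a complete and transitive relation on $A$ with strict part $\succ_i$ and indifference part $\sim_i$. A relation is \emph{strict} if it has no ties. A \emph{profile} $R$ consists of one relation per voter, and a \emph{group} is a subset of $N$.

We write a relation as the list of its indifference classes from best to worst, and $*$ stands for a single class that contains all alternatives not otherwise listed. Thus, $\{a,d\},b,*$ ties $a$ and $d$ at the top, puts $b$ next, and ties everything else at the bottom. For a non-empty set $X\subseteq A$, we abbreviate the relation $X,*$ by $[X]$. We also write $[x]$ for $[\{x\}]$ and $[\neg x]$ for $[A\setminus\{x\}]$.

A \emph{lottery} is a probability distribution on $A$, and an \emph{SDS} $f$ assigns a lottery $f(R)$ to every profile $R$. The probabilities of an alternative $x$ and of a set $X$ under this lottery are $f(R,x)$ and $f(R,X)$. Except in Section~\ref{sec:cond}, SDSs are defined for all profiles, including those with ties.

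Lotteries are compared by \emph{stochastic dominance}. We write $p\succsim_i^{\sd}q$ if $p(\{y\colon y\succsim_i x\})\geq q(\{y\colon y\succsim_i x\})$ for all $x\in A$, and $p\succ_i^{\sd}q$ if in addition one of these inequalities is strict. A utility function $u\colon A\to\mathbb R$ is \emph{consistent} with $\succsim_i$ if $u(x)\geq u(y)$ is equivalent to $x\succsim_i y$. If $p\succ_i^{\sd}q$, then $p$ has a strictly higher expected utility than $q$ for every consistent $u$.

\subsection{Fairness and Decisiveness Axioms}

\paragraph{Anonymity and neutrality.} An SDS is \emph{anonymous} if permuting the voters never changes its outcome. It is \emph{neutral} if renaming the alternatives in a profile renames them in the same way in the outcome. None of our theorems assumes neutrality.

\paragraph{Decisive and nominating groups.} A group $S$ is \emph{decisive} for $f$ if $f(R,x)=1$ for all alternatives $x$ and all profiles $R$ in which every voter in $S$ uniquely top-ranks $x$. It is \emph{nominating} for $f$ if $f(R,x)>0$ for all alternatives $x$ and all profiles $R$ in which every voter in $S$ reports $[x]$.

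\paragraph{$k$-Unanimity.} Following \citet{Led25}, an SDS is \emph{$k$-unanimous} if all groups of at least $n-k$ voters are decisive.

\subsection{Efficiency Axioms}

An alternative $x$ \emph{Pareto-dominates} $y$ if $x\succsim_i y$ for all voters $i$ and $x\succ_i y$ for at least one. Undominated alternatives are \emph{Pareto-optimal}. An SDS is \emph{ex post efficient} if it gives positive probability only to Pareto-optimal alternatives. It is \emph{ex ante efficient} if there is no profile $R$ and lottery $q$ such that $q\succsim_i^{\sd}f(R)$ for all voters $i$ and $q\succ_i^{\sd}f(R)$ for at least one. This axiom is also called ordinal efficiency or $\sd$-efficiency \citep{BM01}. It implies \emph{ex post} efficiency. Beyond that, our impossibility theorems use it only in the following standard situation \citep[cf.][Example~1]{BBEG18}.

\begin{example}\label{ex:swap}
Let $a,b,c,d$ be distinct alternatives. Suppose that, in a profile $R$, every voter $i$ satisfies
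\[
(a\succsim_i c\text{ and }b\succsim_i d)\qquad\text{or}\qquad(a\succsim_i d\text{ and }b\succsim_i c),
\]
and that some voter does so with a strict comparison. If $c$ and $d$ both have probability at least $\delta>0$, we can subtract $\delta$ from each of them and add $\delta$ to each of $a$ and $b$. Nobody is worse off and somebody is better off. Hence, every \emph{ex ante} efficient SDS has $f(R,c)=0$ or $f(R,d)=0$.
\end{example}

\subsection{Weak Strategyproofness}

\begin{definition}[Weak strategyproofness]
An SDS $f$ is \emph{weakly strategyproof} if there are no voter $i$ and profiles $R$ and $R'$ differing only in the relation of $i$ such that $f(R')\succ_i^{\sd}f(R)$, where $\succsim_i$ is the relation of $i$ in $R$.
\end{definition}

Gibbard's stronger notion, \emph{$\sd$-strategyproofness}, demands $f(R)\succsim_i^{\sd}f(R')$ in this situation.

We will often pass to fewer voters and alternatives. Let $f$ be \emph{ex post} efficient and let $M\subseteq N$ and $B\subseteq A$ be non-empty. Given a profile of the voters in $M$ over $B$, append $A\setminus B$ as a new bottom class to each relation and let all voters outside of $M$ report $[B]$. The \emph{restriction} $f^{M,B}$ returns the outcome of $f$ for this extended profile. The alternatives outside of $B$ are Pareto-dominated there, so $f^{M,B}$ is an SDS for $M$ and $B$. It inherits weak strategyproofness, anonymity, and both efficiency axioms from $f$, because a violation by $f^{M,B}$ is also one by $f$ in the extended profiles. \citet{BBEG18} use a similar reduction.

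We end this section with two collections of basic facts, which are proved in the appendix. The first one concerns deviations of groups. We say that a profile is \emph{between} $R$ and $R'$ if every voter reports his relation from $R$ or his relation from $R'$.

\begin{proposition}\label{prop:group}
Let $f$ be weakly strategyproof. Let $R$ and $R'$ be profiles that differ only in the relations of a group $S$, all of whose members report the same relation $\succsim$ in $R$. Let $Y\subseteq A$ satisfy $f(Q,Y)=1$ for all profiles $Q$ between $R$ and $R'$, and let $Y_1,\dots,Y_k$ be the indifference classes of $\succsim$ on $Y$, from best to worst.
\begin{enumerate}
\item If $k=2$, then $f(R,Y_1)\geq f(R',Y_1)$.
\item If $k=2$ and the voters in $S$ report a common relation in $R'$ that agrees with $\succsim$ on $Y$, then $f(R,Y_1)=f(R',Y_1)$ and $f(R,Y_2)=f(R',Y_2)$.
\item If $f(R',Y_1)=1$, then $f(R,Y_1)=1$.
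\item If $f(R,Y_k)=1$, then $f(R',Y_k)=1$.
\end{enumerate}
\end{proposition}

Unless we name a set $Y$, we apply this proposition with $Y=A$. In particular, Claim~(1) says that a group maximizes the probability of $X$ by reporting $[X]$ and minimizes the probability of $x$ by reporting $[\neg x]$. The second proposition shows that the probability a group can guarantee to an alternative does not depend on the alternative. It is a quantitative form of the field expansion argument of \citet{BBL22}.

\begin{proposition}\label{prop:power}
Let $m\geq3$ and let $f$ be weakly strategyproof and \emph{ex post} efficient. There are numbers $\pi(S)\in[0,1]$ for $S\subseteq N$ such that the following claims hold for all groups $S$ and distinct alternatives $x,y$.
\begin{enumerate}
\item $f(R,x)\geq\pi(S)$ if the voters in $S$ report $[x]$.
\item $f(R,x)=\pi(S)$ if the voters in $S$ report $x,y,*$ and all others report $[\neg x]$.
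\item $\pi(\emptyset)=0$ and $\pi(S)+\pi(N\setminus S)=1$.
\item $S$ is nominating if and only if $\pi(S)>0$, and decisive if and only if $\pi(S)=1$. Hence, $S$ is not nominating if and only if $N\setminus S$ is decisive.
\item If $|B|\geq3$, then $f^{N,B}$ has the same nominating groups as $f$.
\end{enumerate}
\end{proposition}

\section{Results}

We bound the size of decisive groups in Section~\ref{sec:main}. Section~\ref{sec:unan} deals with $k$-unanimity, and its result is used in Section~\ref{sec:anon} to rule out anonymous SDSs. Section~\ref{sec:cond} turns to strict preferences and Condorcet-consistency.

\subsection{Decisive Groups}\label{sec:main}

Our main theorem limits nominating groups from two sides: there cannot be many disjoint ones, and the minimal ones cannot be large. Together, these facts yield a small set of voters that meets every nominating group.

\begin{theorem}\label{thm:main}
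Let $f$ be an \emph{ex ante} efficient and weakly strategyproof SDS.
\begin{enumerate}
\item If $m\geq4$, there are no four pairwise disjoint nominating groups.
\item If $m\geq5$, every inclusion-minimal nominating group has at most three voters.
\item If $m\geq5$, there is a decisive group of at most nine voters.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove the claims in order.\medskip

\textbf{Claim (1):} Suppose that there are four pairwise disjoint nominating groups. Supersets of nominating groups are nominating, so we may assume that these groups partition $N$. By Proposition~\ref{prop:power}(5), we may also assume that $m=4$.

A \emph{labeling} is a tuple $\omega=(S_1,S_2,S_3,S_4;a,b,c,d)$ that lists the four groups in some order and the four alternatives in some order. Let $\Omega$ be the set of all labelings. Each labeling defines three profiles.
\begin{center}
\begin{tabular}{lllll}
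& $S_1$ & $S_2$ & $S_3$ & $S_4$\\[2pt]
$R^0(\omega)$: & $\{a,d\},\{b,c\}$ & $\{b,d\},\{a,c\}$ & $\{a,b\},\{c,d\}$ & $\{b,c\},\{a,d\}$\\
$R^1(\omega)$: & $\{a,d\},b,c$ & $\{b,d\},\{a,c\}$ & $\{a,b\},\{c,d\}$ & $\{b,c\},\{a,d\}$\\
$R^2(\omega)$: & $\{a,d\},\{b,c\}$ & $\{b,d\},a,c$ & $\{a,b\},d,c$ & $\{b,c\},\{a,d\}$
\end{tabular}
\end{center}
For $t\in\{0,1,2\}$, let $E^t$ be the set of labelings $\omega$ with $f(R^t(\omega),d)>0$, where $d$ is the last entry of $\omega$. We also define three involutions of $\Omega$:
\begin{align*}
\mu(\omega)&=(S_1,S_3,S_2,S_4;\,d,b,c,a),\\
\rho(\omega)&=(S_3,S_4,S_1,S_2;\,a,b,d,c),\\
\tau(\omega)&=(S_4,S_3,S_2,S_1;\,b,a,d,c).
\end{align*}
We will show that each of them exchanges $E^0$ with its complement, and that this is impossible.\medskip

\textbf{Step 1:} \emph{For all $t$ and $\omega$, the set $E^t$ contains $\omega$ or $\mu(\omega)$. Hence, $|E^t|\geq|\Omega|/2$.}

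Let $S_1$ deviate from $R^t(\omega)$ to $[d]$. After the deviation, $d$ has positive probability because $S_1$ is nominating. In all profiles in between, $b$ Pareto-dominates $c$. Proposition~\ref{prop:group}(1) with $Y=\{a,b,d\}$ therefore gives $f(R^t(\omega),\{a,d\})>0$. The table shows that $R^t(\mu(\omega))=R^t(\omega)$, and the last entry of $\mu(\omega)$ is $a$. This proves the step.\medskip

\textbf{Step 2:} \emph{If $\omega\in E^t$ and $R$ agrees with $R^t(\omega)$ outside of $S_3$, then $f(R,d)>0$.}

Let $\hat R$ arise from $R^t(\omega)$ by letting $S_3$ report $[\neg d]$. Again, $b$ Pareto-dominates $c$ in all profiles in between. On $Y=\{a,b,d\}$, both relations of $S_3$ have the classes $\{a,b\}$ and $\{d\}$. Proposition~\ref{prop:group}(2) thus gives $f(\hat R,d)=f(R^t(\omega),d)>0$. Since the report $[\neg d]$ minimizes the probability of $d$, we get $f(R,d)\geq f(\hat R,d)>0$.\medskip

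\textbf{Step 3:} \emph{If $\omega\in E^0\cup E^1$, then $\rho(\omega)\notin E^1$. If $\omega\in E^0\cup E^2$, then $\tau(\omega)\notin E^2$.}

Let $\omega\in E^t$ and let $R$ arise from $R^t(\omega)$ by letting $S_3$ report $\{a,c\},b,d$. Step~2 shows that $f(R,d)>0$. The four groups satisfy the following comparisons in $R$:
\[
S_1\colon a\sim d,\ b\succsim c;\qquad S_2\colon a\succsim c,\ b\sim d;\qquad S_3\colon a\sim c,\ b\succ d;\qquad S_4\colon a\sim d,\ b\sim c.
\]
So $f(R,c)=0$ by Example~\ref{ex:swap}. Now consider the following two profiles.
\begin{center}
\begin{tabular}{lllll}
& $S_1$ & $S_2$ & $S_3$ & $S_4$\\[2pt]
$R^1(\rho(\omega))$: & $\{a,b\},\{c,d\}$ & $\{b,d\},\{a,c\}$ & $\{a,c\},b,d$ & $\{b,c\},\{a,d\}$\\
$R^2(\tau(\omega))$: & $\{a,d\},\{b,c\}$ & $\{a,b\},c,d$ & $\{a,c\},b,d$ & $\{b,c\},\{a,d\}$
\end{tabular}
\end{center}
If $t\in\{0,1\}$, then $R$ agrees with $R^1(\rho(\omega))$ outside of $S_1$, which is the third group of $\rho(\omega)$. If $t\in\{0,2\}$, then $R$ agrees with $R^2(\tau(\omega))$ outside of $S_2$, which is the third group of $\tau(\omega)$. The last entry of both labelings is $c$. Since $f(R,c)=0$, Step~2 shows that $\rho(\omega)\notin E^1$ in the first case and $\tau(\omega)\notin E^2$ in the second.\medskip

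\textbf{Step 4:} By Step~3, both $E^0$ and $E^1$ are subsets of $\Omega\setminus\rho(E^1)$. By Step~1, they have at least $|\Omega|/2$ elements, while $\Omega\setminus\rho(E^1)$ has at most that many. Hence, $E^0=E^1=\Omega\setminus\rho(E^1)$ and $|E^0|=|\Omega|/2$. In the same way, $E^0=E^2=\Omega\setminus\tau(E^2)$. Thus, $\rho$ and $\tau$ exchange $E^0$ with its complement. The same holds for $\mu$, because $E^0\cup\mu(E^0)=\Omega$ and $|E^0|=|\Omega|/2$.

Applying $\rho,\mu,\rho,\mu,\tau$ in this order to $\omega$ gives
\begin{align*}
\omega&\mapsto(S_3,S_4,S_1,S_2;a,b,d,c)\mapsto(S_3,S_1,S_4,S_2;c,b,d,a)\mapsto(S_4,S_2,S_3,S_1;c,b,a,d)\\
&\mapsto(S_4,S_3,S_2,S_1;d,b,a,c)\mapsto(S_1,S_2,S_3,S_4;b,d,c,a).
\end{align*}
This composition fixes the groups and cyclically permutes three of the alternatives. Performing it three times therefore leads back to $\omega$. However, this takes fifteen steps, each of which changes membership in $E^0$. This contradiction proves Claim~(1).\medskip

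\textbf{Claim (2):} Let $M$ be a minimal nominating group with $|M|\geq2$. Fix an alternative $e$ and let $B=A\setminus\{e\}$ and $O=N\setminus M$. We will show that every single voter in $M$ is nominating for the restriction $f^{M,B}$. As $|B|\geq4$, Claim~(1) for this SDS then gives $|M|\leq3$.

Suppose that some voter $j\in M$ is not nominating for $f^{M,B}$, and let $S=M\setminus\{j\}$. By Proposition~\ref{prop:power}(4), $S$ is decisive for $f^{M,B}$. By minimality of $M$, the group $S$ is not nominating for $f$, so $O\cup\{j\}$ is decisive for $f$. Fix distinct alternatives $b,c\in B$. We note that
\begin{equation}\label{eq:zero}
f(R,B)=1\quad\text{whenever $O$ reports $[B]$ and $j$ uniquely top-ranks $b$.}
\end{equation}
Indeed, $b$ would be chosen with probability $1$ if $O$ reported $[b]$, and the report $[B]$ maximizes the probability of $B$. Now consider four profiles.
\begin{center}
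\begin{tabular}{l@{\qquad}l@{\qquad}l@{\qquad}l}
$Q^1$: & $S$: $c,*,e$ & $j$: $b,*,c,e$ & $O$: $[B]$\\
$Q^2$: & $S$: $e,c,*$ & $j$: $b,*,c,e$ & $O$: $[B]$\\
$Q^3$: & $S$: $e,c,*$ & $j$: $b,*,c$ & $O$: $[B]$\\
$Q^4$: & $S$: $e,c,*$ & $j$: $e,c,*$ & $O$: $[B]$
\end{tabular}
\end{center}
We have $f(Q^1,c)=1$ because $S$ is decisive for $f^{M,B}$. By \eqref{eq:zero}, we may use Proposition~\ref{prop:group} with $Y=B$ between $Q^1$ and $Q^2$, and between $Q^2$ and $Q^3$. In $Q^2$, the voters in $S$ rank $c$ uniquely first within $B$, so Proposition~\ref{prop:group}(3) gives $f(Q^2,c)=1$. Voter $j$ ranks $c$ uniquely last within $B$ in $Q^2$, so Proposition~\ref{prop:group}(4) gives $f(Q^3,c)=1$. In $Q^3$, he ranks $c$ uniquely last within $A$, so Proposition~\ref{prop:group}(4) with $Y=A$ gives $f(Q^4,c)=1$.

In $Q^4$, however, all voters in $M$ report $e,c,*$ and all others report $[\neg e]$. Proposition~\ref{prop:power}(2) shows that $f(Q^4,e)=\pi(M)>0$, a contradiction.\medskip

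\textbf{Claim (3):} Take a maximal family of pairwise disjoint minimal nominating groups, and let $D$ be its union. By the first two claims, $|D|\leq3\cdot3=9$. The group $N\setminus D$ is not nominating, as it would otherwise contain a minimal nominating group that could be added to the family. Hence, $D$ is decisive by Proposition~\ref{prop:power}(4).
\end{proof}

Given the results for uniform lotteries mentioned in the introduction, one might expect that two voters always suffice. This is false, even for $\sd$-strategyproof SDSs. To see this, order the alternatives \emph{lexicographically} in each profile: $x$ precedes $y$ if the first voter in the order $1,\dots,n$ who is not indifferent between them prefers $x$, and a fixed order is used if there is no such voter. Let $T_k$ be the set of favorite alternatives of voter $k$, and let $x_k$ be the lexicographically first element of $T_k$. The SDS $\tri$ draws $k\in\{1,2,3\}$ uniformly at random and elects $x_k$.

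\begin{theorem}\label{thm:tri}
For all $m\geq2$ and $n\geq3$, $\tri$ is \emph{ex ante} efficient and $\sd$-strategyproof. Each of the voters $1$, $2$, and $3$ is nominating, and every decisive group contains all three.
\end{theorem}

\begin{proof}
The second sentence holds because $T_k$ always receives probability at least $\frac13$ for $k\leq3$. The alternative $x_k$ is the outcome of the serial dictatorship in which voter $k$ chooses first and the others follow in increasing order. Serial dictatorships are strategyproof, so their fixed mixture $\tri$ is $\sd$-strategyproof.

For efficiency, let $p=\tri(R)$ and suppose that $q\succsim_i^{\sd}p$ for all voters $i$. We first show that
\begin{equation}\label{eq:hall}
q\Big(\bigcup_{k\in K}T_k\Big)\geq\frac{|K|}{3}\qquad\text{for all }K\subseteq\{1,2,3\}.
\end{equation}
We have $q(T_k)\geq p(T_k)\geq\frac13$, which settles the case $|K|\leq1$. Note also that $x_k\in T_1$ whenever $T_k$ meets $T_1$.
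\begin{itemize}
\item Let $K=\{1,k\}$. If $T_1$ and $T_k$ are disjoint, we add the two bounds. Otherwise, $q(T_1)\geq p(T_1)\geq\frac23$.
\item Let $K=\{2,3\}=\{k,\ell\}$, where $x_\ell\succsim_1x_k$, and let $L=\{y\colon y\succsim_1x_k\}$. Since $p(L)=1$, also $q(L)=1$. If $L\cap T_2\cap T_3$ is empty, we can again add the two bounds. Otherwise, $T_k$ contains an alternative that voter~$1$ weakly prefers to $x_k$ and that voters~$2$ and~$3$ both top-rank. The choice of $x_k$ then forces $x_k\in T_2\cap T_3$, so $q(T_\ell)\geq p(T_\ell)\geq\frac23$.
\item Let $K=\{1,2,3\}$ and let $K'$ consist of those $k\in\{2,3\}$ for which $T_k$ is disjoint from $T_1$. Then $q(T_1)\geq p(T_1)\geq(3-|K'|)/3$, and we add \eqref{eq:hall} for $K'$.
\end{itemize}
By the fractional version of Hall's theorem, \eqref{eq:hall} implies that $q=\frac13(q_1+q_2+q_3)$ for lotteries $q_k$ with $q_k(T_k)=1$. We show by induction on $i$ that $y\sim_ix_k$ for all $k$ and all $y$ with $q_k(y)>0$. If this is true for all voters before $i$, the choice of $x_k$ gives $x_k\succsim_iy$ for all such $k$ and $y$. If one of these comparisons were strict, we would have $p\succ_i^{\sd}q$, contrary to our assumption. This completes the induction. Hence, no voter strictly prefers $q$ to $p$.
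\end{proof}

\begin{remark}
Theorem~\ref{thm:tri} shows that Claim~(1) of Theorem~\ref{thm:main} is tight, and that the best constant in Claim~(3) lies between three and nine. We do not know its exact value.
\end{remark}

\begin{remark}\label{rem:axioms}
Both axioms are needed. Random serial dictatorship, which runs a serial dictatorship for a uniformly random order of the voters, is $\sd$-strategyproof and \emph{ex post} efficient, and its only decisive group is $N$. For $m\leq3$, it is even \emph{ex ante} efficient. Maximal lotteries are \emph{ex ante} efficient and anonymous, but manipulable \citep[see][]{BBEG18}. Ties are needed as well. On strict profiles, the SDS $\mathit{OMNI}^*$ of \citet{Led25} is weakly strategyproof and makes every strict majority decisive. It is \emph{ex ante} efficient because it only gives positive probability to top-ranked alternatives.
\end{remark}

\begin{remark}
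Theorem~\ref{thm:main} also rules out much weaker forms of equal treatment than anonymity. Suppose that $m\geq5$ and that $f$ is invariant under some group of permutations that acts transitively on $N$. Let $M$ be nominating and $D$ decisive, with $|M|\leq3$ and $|D|\leq9$. Every image of $M$ is nominating and thus meets $D$. A uniformly random image has $|M||D|/n$ members in $D$ in expectation, so $n\leq27$.
\end{remark}

\subsection{$k$-Unanimity}\label{sec:unan}

By Claim~(2) of Theorem~\ref{thm:main}, no \emph{ex ante} efficient and weakly strategyproof SDS is $3$-unanimous if $m\geq5$. We next show that $k$-unanimity for large $k$ already conflicts with \emph{ex post} efficiency, and for only three alternatives.

\begin{theorem}\label{thm:three}
Let $m\geq3$ and $n\geq3$, and let $f$ be \emph{ex post} efficient and weakly strategyproof. Every partition of $N$ into three groups contains a nominating group. In particular, $f$ is not $k$-unanimous for any $k\geq\lceil n/3\rceil$.
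\end{theorem}

\begin{proof}
By Proposition~\ref{prop:power}(5), we may assume that $A=\{a,b,c\}$. Suppose that $S_1,S_2,S_3$ partition $N$ and that none of them is nominating. Then the union of any two of them is decisive. Consider the following profiles.
\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}l@{\qquad}l}
$R^1$: & $S_1$: $[b]$ & $S_2$: $\{b,c\},a$ & $S_3$: $[c]$\\
$R^2$: & $S_1$: $a,b,c$ & $S_2$: $\{b,c\},a$ & $S_3$: $c,a,b$\\
$R^3$: & $S_1$: $a,b,c$ & $S_2$: $\{b,c\},a$ & $S_3$: $\{a,c\},b$\\
$R^4$: & $S_1$: $[a]$ & $S_2$: $[c]$ & $S_3$: $\{a,c\},b$
\end{tabular}
\end{center}
In every profile between $R^1$ and $R^2$, the group $S_2$ could enforce $c$ by reporting $[c]$, so $a$ has probability $0$ by Proposition~\ref{prop:group}(1). Applying Proposition~\ref{prop:group}(2) with $Y=\{b,c\}$ first to $S_1$ and then to $S_3$ yields $f(R^1)=f(R^2)$. Similarly, $S_3$ could enforce $a$ in every profile between $R^3$ and $R^4$, so $b$ has probability $0$ there. Applying Proposition~\ref{prop:group}(2) with $Y=\{a,c\}$ to $S_1$ and $S_2$ yields $f(R^3)=f(R^4)$.

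Next, we move from $R^2$ to $R^3$ one voter at a time. No step increases the probability of $b$, since the voter could otherwise gain by undoing it. If a step does not decrease the probability of $c$, the new lottery therefore weakly dominates the old one for the relation $c,a,b$, and weak strategyproofness forces the two lotteries to be equal. Hence, either $f(R^3,c)<f(R^2,c)$ or $f(R^3)=f(R^2)$. In the latter case, both $a$ and $b$ have probability $0$. We have shown that
\begin{equation}\label{eq:duel}
f(R^1,c)=1\qquad\text{or}\qquad f(R^4,c)<f(R^1,c).
\end{equation}

This argument is valid for every naming of the groups and the alternatives. Exchanging the names $S_2$ and $S_3$ and the names $a$ and $b$ interchanges $R^1$ and $R^4$. So \eqref{eq:duel} also holds with these two profiles interchanged. If $f(R^1,c)<1$, the two statements give $f(R^4,c)<f(R^1,c)<f(R^4,c)$. Thus, $f(R^1,c)=1$ for every naming. Finally, exchanging the names $S_1$ and $S_3$ and the names $b$ and $c$ leaves $R^1$ unchanged, so also $f(R^1,b)=1$. This is a contradiction.

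For the last statement, partition $N$ into three groups of size at most $\lceil n/3\rceil$. The complement of the nominating one is not decisive.
\end{proof}

\subsection{Anonymity}\label{sec:anon}

Theorem~\ref{thm:main} immediately excludes anonymous SDSs for $n\geq12$, since all groups of three voters would be nominating. A direct argument lowers this threshold to four voters.

\begin{theorem}\label{thm:anon}
If $m\geq5$ and $n\geq4$, no anonymous SDS is \emph{ex ante} efficient and weakly strategyproof.
\end{theorem}

\begin{proof}
Suppose that $f$ is such an SDS. After passing to a restriction, we may assume that $m=5$ and $n=4$. Fix an alternative $b$ and let $C=A\setminus\{b\}$. For distinct $a,d\in C$ and not necessarily distinct $c,c'\in C\setminus\{a,d\}$, we define the following profile.
\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}l@{\qquad}l@{\qquad}l}
$P(a,d,c,c')$: & $1$: $\{a,d\},b,*$ & $2$: $*,\{a,c\}$ & $3$: $*,\{d,c'\}$ & $4$: $*,\{a,d\}$
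\end{tabular}
\end{center}
We write $P$ when the arguments are clear. In this profile, $b$ Pareto-dominates both alternatives outside of $\{a,b,d\}$.\medskip

\textbf{Step 1:} \emph{If $R$ agrees with $P$ except for voter $3$, then $f(R,d)\geq f(P,d)$.}

If voter $3$ switches to $[\neg d]$ in $P$, then $b$ still dominates the alternatives outside of $Y=\{a,b,d\}$. By Proposition~\ref{prop:group}(2), the probability of $d$ does not change. The step follows because the report $[\neg d]$ minimizes this probability.

In particular, $f(P,d)$ does not depend on $c'$. Exchanging voters $2$ and $3$ turns $P(a,d,c,c')$ into $P(d,a,c',c)$. By anonymity, $f(P,a)$ therefore does not depend on $c$.\medskip

\textbf{Step 2:} \emph{It holds that $f(P,\{a,d\})>0$.}

Let $e$ be the alternative in $C\setminus\{a,c,d\}$ and let $B=\{b,d,e\}$, so that voter $2$ reports $[B]$ in $P$. The restriction $f^{\{1,3,4\},B}$ has a nominating voter by Theorem~\ref{thm:three}. As it is anonymous, voter $1$ is nominating for it. Proposition~\ref{prop:power}(2) for this restriction shows that $f(Q,d)>0$ for the following profile.
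\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}l@{\qquad}l}
$Q$: & $1$: $d,b,e,\{a,c\}$ & $2$: $[B]$ & $3,4$: $\{b,e\},d,\{a,c\}$
\end{tabular}
\end{center}
Let $Q'$ arise from $Q$ by giving voters $3$ and $4$ their relations from $P$. In all profiles between $Q$ and $Q'$, the alternative $b$ dominates $a$, $c$, and $e$, and voters $3$ and $4$ prefer $b$ to $d$. Two applications of Proposition~\ref{prop:group}(2) with $Y=\{b,d\}$ give $f(Q',d)=f(Q,d)>0$. The profiles $P$ and $Q'$ differ only in voter $1$. Proposition~\ref{prop:group}(1) with $Y=\{a,b,d\}$ now gives $f(P,\{a,d\})\geq f(Q',\{a,d\})>0$.\medskip

\textbf{Step 3:} For distinct $a,d\in C$, write $a\to d$ if $f(P(a,d,c,c'),d)>0$ for all $c,c'\in C\setminus\{a,d\}$. By anonymity, $d\to a$ means that $f(P(a,d,c,c'),a)>0$ for all such $c,c'$. At least one of these two relations holds. Otherwise, Step~1 would give a value of $c$ for which $f(P,d)=0$ regardless of $c'$, and a value of $c'$ for which $f(P,a)=0$ regardless of $c$. Combining the two values would contradict Step~2.

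There are thus at least six arrows on the four alternatives in $C$, so there are distinct $a,c,d\in C$ with $a\to c$ and $a\to d$. Consider the following profile.
\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}l@{\qquad}l@{\qquad}l}
$R$: & $1$: $\{a,d\},b,*$ & $2$: $*,\{a,c\}$ & $3$: $\{a,c\},b,*$ & $4$: $*,\{a,d\}$
\end{tabular}
\end{center}
It agrees with $P(a,d,c,c)$ except for voter $3$, so $f(R,d)>0$ by Step~1. After exchanging voters $1$ and $3$ and voters $2$ and $4$, it agrees with $P(a,c,d,d)$ except for voter $3$, so also $f(R,c)>0$. On the other hand, voters $1$ and $4$ satisfy $a\sim d$ and $b\succsim c$, voters $2$ and $3$ satisfy $a\sim c$ and $b\succsim d$, and $b\succ_1c$. This contradicts Example~\ref{ex:swap}.
\end{proof}

Neither restricting the voters' utility functions nor asking the voters for them avoids our impossibilities. Call a set $U$ of utility functions \emph{rich} if it contains a consistent function for every preference relation. The finite set $\{0,\dots,m-1\}^A$ is an example. A \emph{cardinal SDS on $U$} maps each element of $U^N$ to a lottery. It is \emph{strategyproof} if no voter can raise his expected utility by reporting another function in $U$. It is \emph{efficient} if no lottery ever gives all voters at least their expected utility from the outcome, and some voter more. The next corollary uses the reduction from cardinal to ordinal rules of \citet{BBEG18}.

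\begin{corollary}\label{cor:cardinal}
Let $m\geq5$ and let $F$ be a strategyproof and efficient cardinal SDS on a rich set $U$. There is a group $D$ of at most nine voters such that $F$ chooses an alternative with probability $1$ whenever it is the unique favorite of all voters in $D$. If $n\geq4$, then $F$ is not anonymous.
\end{corollary}

\begin{proof}
Choose one consistent function in $U$ as the representative of each preference relation, and let $f$ be the SDS that applies $F$ to the representatives. Then $f$ is weakly strategyproof and \emph{ex ante} efficient, and it is anonymous if $F$ is. The second statement therefore follows from Theorem~\ref{thm:anon}.

For the first one, let $D$ be the decisive group for $f$ from Theorem~\ref{thm:main}, and let $u\in U^N$ be a profile in which all voters in $D$ have the unique favorite $x$. Start at the profile in which $D$ reports the representative of $[x]$ and all others report that of $[\neg x]$. There, $x$ has probability $1$. Now switch the voters to their functions in $u$ one at a time. If the switch of a voter outside of $D$ lowered the probability of $x$, it would be a manipulation. If the switch of a voter in $D$ did so, undoing it would be a manipulation. Hence, $x$ has probability $1$ in $u$.
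\end{proof}

\begin{remark}
On the domain of all utility functions, strategyproofness and unanimity force a random dictatorship \citep{Hyl80}, and \citet{DPS07} obtain the same conclusion in the limit of finer and finer grids of utilities. Corollary~\ref{cor:cardinal} assumes efficiency instead of unanimity, but it needs only one arbitrary utility function per preference relation.
\end{remark}

\subsection{Condorcet-consistency}\label{sec:cond}

In this section, all preference relations are strict. An alternative is the \emph{Condorcet winner} if a strict majority prefers it to each other alternative, and an SDS is \emph{Condorcet-consistent} if it always gives probability $1$ to the Condorcet winner. With ties, Theorem~\ref{thm:three} shows that this axiom cannot be combined with \emph{ex post} efficiency and weak strategyproofness (for $m\geq3$ and $n\geq5$). Without ties, \citet{BL25} prove the same for SDSs that only return uniform lotteries, provided that $m\geq5$ and $n\geq5$ is odd. They leave the general case open. It turns out that an arbitrarily small departure from uniformity is enough.

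Fix positive weights $w(x)$ such that the sums $w(X)=\sum_{x\in X}w(x)$ are distinct for distinct sets $X\subseteq A$. Such weights exist arbitrarily close to $1$. Let $\mathit{PO}(R)$ be the set of Pareto-optimal alternatives in $R$. The SDS $f_w$ elects the Condorcet winner if there is one. Otherwise, it gives probability $w(x)/w(\mathit{PO}(R))$ to each $x\in\mathit{PO}(R)$.

\begin{theorem}\label{thm:cond}
On strict profiles, $f_w$ is anonymous, Condorcet-consistent, \emph{ex post} efficient, and weakly strategyproof for all $m$ and $n$.
\end{theorem}

\begin{proof}
Only weak strategyproofness needs an argument. Let $R$ and $R'$ differ only in the relation of voter $i$, which is $\succ_i$ in $R$ and $\succ_i'$ in $R'$.\medskip

\textbf{Case 1:} Both profiles have a Condorcet winner. If the winner changes from $x$ in $R$ to $x'\neq x$ in $R'$, then voter $i$ has reversed the majority between these alternatives. So $x\succ_ix'$, and the deviation hurts him.\medskip

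\textbf{Case 2:} Exactly one of the profiles has a Condorcet winner, say $x$ in $R$. We rule out manipulations in both directions. In $R'$, at least half of the voters prefer some alternative $y$ to $x$. Choose $z\in\mathit{PO}(R')$ that equals or Pareto-dominates $y$ in $R'$. The same voters prefer $z$ to $x$ in $R'$, whereas fewer than half do so in $R$. Hence, $x\succ_iz$ and $z\succ_i'x$. Since $f_w(R',z)>0$ and $f_w(R,x)=1$, the lottery $f_w(R')$ does not dominate $f_w(R)$ for $\succ_i$, and $f_w(R)$ does not dominate $f_w(R')$ for $\succ_i'$.\medskip

\textbf{Case 3:} Neither profile has a Condorcet winner, so $n\geq2$. Let $X=\mathit{PO}(R)$ and $X'=\mathit{PO}(R')$. As in the analysis of score-based SDSs by \citet{BL25}, we compare the two normalizing sums. If $w(X')=w(X)$, then $X'=X$ and the outcome does not change. If $w(X')>w(X)$, then the favorite alternative of $\succ_i$, which lies in $X$, loses probability.

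Finally, let $w(X')<w(X)$ and let $x$ be the worst alternative in $X$ according to $\succ_i$. We claim that $x\in X'$. Otherwise, all voters other than $i$ prefer some alternative $y$ to $x$. Choose $z\in X$ that equals or Pareto-dominates $y$ in $R$. The other voters also prefer $z$ to $x$, so $z\neq x$, and hence $z\succ_ix$ by the choice of $x$. Then $z$ Pareto-dominates $x$ in $R$, which is impossible. Therefore, $x\in X'$ and $f_w(R',x)>f_w(R,x)$. As $f_w(R)$ puts no probability below $x$, the alternatives that voter $i$ prefers to $x$ lose probability in total. In none of these subcases does $f_w(R')$ strictly dominate $f_w(R)$ for $\succ_i$.
\end{proof}

\section{Conclusion}

We have shown that relaxing strategyproofness cannot make efficient randomized voting even approximately fair when voters may be indifferent. With five or more alternatives, every \emph{ex ante} efficient and weakly strategyproof SDS lets some nine voters impose their common favorite on everybody else, and none of these SDSs is anonymous for four or more voters. The same holds for $U$-strategyproofness with any rich set $U$. Without ties, by contrast, weak strategyproofness is compatible with anonymity, \emph{ex post} efficiency, and Condorcet-consistency. This supports the view of \citet{Led25} that indifference is the main source of manipulability.

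Several questions remain. We have not determined the optimal constant in Theorem~\ref{thm:main}, which lies between three and nine. Our proofs do not show whether small decisive groups must exist for $m=4$, or whether Theorem~\ref{thm:anon} extends to $m=4$ or $n=3$. Finally, $f_w$ is not neutral, and we do not know whether a neutral SDS can have the properties in Theorem~\ref{thm:cond}.

\begin{thebibliography}{99}

\bibitem[Aziz et~al.(2013)]{ABB13}
H.~Aziz, F.~Brandt, and M.~Brill. On the tradeoff between economic efficiency and strategyproofness in randomized social choice. In \emph{Proceedings of AAMAS}, 2013.

\bibitem[Aziz et~al.(2014)]{ABB14}
H.~Aziz, F.~Brandl, and F.~Brandt. On the incompatibility of efficiency and strategyproofness in randomized social choice. In \emph{Proceedings of AAAI}, 2014.

\bibitem[Barber\`a et~al.(2001)]{BDS01}
S.~Barber\`a, B.~Dutta, and A.~Sen. Strategy-proof social choice correspondences. \emph{Journal of Economic Theory}, 101, 2001.

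\bibitem[Beno\^it(2002)]{Ben02}
J.-P.~Beno\^it. Strategic manipulation in voting games when lotteries and ties are permitted. \emph{Journal of Economic Theory}, 102, 2002.

\bibitem[Bogomolnaia and Moulin(2001)]{BM01}
A.~Bogomolnaia and H.~Moulin. A new solution to the random assignment problem. \emph{Journal of Economic Theory}, 100, 2001.

\bibitem[Bogomolnaia et~al.(2005)]{BMS05}
A.~Bogomolnaia, H.~Moulin, and R.~Stong. Collective choice under dichotomous preferences. \emph{Journal of Economic Theory}, 122, 2005.

\bibitem[Brandl et~al.(2016)]{BBS16}
F.~Brandl, F.~Brandt, and W.~Suksompong. The impossibility of extending random dictatorship to weak preferences. \emph{Economics Letters}, 141, 2016.

\bibitem[Brandl et~al.(2018)]{BBEG18}
F.~Brandl, F.~Brandt, M.~Eberl, and C.~Geist. Proving the incompatibility of efficiency and strategyproofness via SMT solving. \emph{Journal of the ACM}, 65(2), 2018.

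\bibitem[Brandl et~al.(2021)]{BBPS21}
F.~Brandl, F.~Brandt, D.~Peters, and C.~Stricker. Distribution rules under dichotomous preferences: Two out of three ain't bad. In \emph{Proceedings of ACM EC}, 2021.

\bibitem[Brandt et~al.(2022)]{BBL22}
F.~Brandt, M.~Bullinger, and P.~Lederer. On the indecisiveness of Kelly-strategyproof social choice functions. \emph{Journal of Artificial Intelligence Research}, 73, 2022.

\bibitem[Brandt and Lederer(2025)]{BL25}
F.~Brandt and P.~Lederer. Weak strategyproofness in randomized social choice. In \emph{Proceedings of AAAI}, 2025. arXiv:2412.11977.

\bibitem[Dutta et~al.(2007)]{DPS07}
B.~Dutta, H.~Peters, and A.~Sen. Strategy-proof cardinal decision schemes. \emph{Social Choice and Welfare}, 28, 2007.

\bibitem[Feldman(1980)]{Fel80}
A.~Feldman. Strongly nonmanipulable multi-valued collective choice rules. \emph{Public Choice}, 35, 1980.

\bibitem[Gibbard(1973)]{Gib73}
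A.~Gibbard. Manipulation of voting schemes: A general result. \emph{Econometrica}, 41, 1973.

\bibitem[Gibbard(1977)]{Gib77}
A.~Gibbard. Manipulation of schemes that mix voting with chance. \emph{Econometrica}, 45, 1977.

\bibitem[Hylland(1980)]{Hyl80}
A.~Hylland. Strategy proofness of voting procedures with lotteries as outcomes and infinite sets of strategies. Mimeo, 1980.

\bibitem[Karmokar et~al.(2026)]{KKS26}
M.~Karmokar, U.~Kumar, and S.~Sadhukhan. Strategy-proof probabilistic social choice correspondences under conditional expected utility. arXiv:2607.03955, 2026.

\bibitem[Lederer(2025)]{Led25}
P.~Lederer. Strategyproof randomized social choice for restricted sets of utility functions. arXiv:2508.16195, 2025.

\bibitem[Postlewaite and Schmeidler(1986)]{PS86}
A.~Postlewaite and D.~Schmeidler. Strategic behaviour and a notion of ex ante efficiency in a voting model. \emph{Social Choice and Welfare}, 3, 1986.

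\bibitem[Satterthwaite(1975)]{Sat75}
M.~A.~Satterthwaite. Strategy-proofness and Arrow's conditions: Existence and correspondence theorems for voting procedures and social welfare functions. \emph{Journal of Economic Theory}, 10, 1975.

\end{thebibliography}

\appendix

\section{Omitted Proofs}

\subsection{Proof of Proposition~\ref{prop:group}}

Switch the voters in $S$ to their relations in $R'$ one at a time, and let $p_0=f(R),p_1,\dots,p_s=f(R')$ be the resulting lotteries. All of them are supported on $Y$. The voter who moves in step $t$ reports $\succsim$ before the step, so $p_t$ does not strictly dominate $p_{t-1}$ for $\succsim$.

If $k=2$, this means that $p_t(Y_1)\leq p_{t-1}(Y_1)$ for all $t$, which proves Claim~(1). Claim~(2) follows by applying Claim~(1) in both directions. A lottery supported on $Y_1$ strictly dominates every lottery on $Y$ that is not. So $p_t(Y_1)=1$ implies $p_{t-1}(Y_1)=1$, which proves Claim~(3). Likewise, a lottery supported on $Y_k$ is strictly dominated by every lottery on $Y$ that is not. So $p_{t-1}(Y_k)=1$ implies $p_t(Y_k)=1$, which proves Claim~(4).\qed

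\subsection{Proof of Proposition~\ref{prop:power}}

Set $\pi(\emptyset)=0$ and $\pi(N)=1$. For these two groups, all claims follow from \emph{ex post} efficiency. Now let $\emptyset\neq S\neq N$, let $x\neq y$, and consider the following profiles.
\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
$R^1$: & $S$: $[x]$ & $N\setminus S$: $[\neg x]$\\
$R^2$: & $S$: $x,y,*$ & $N\setminus S$: $[\neg x]$\\
$R^3$: & $S$: $x,y,*$ & $N\setminus S$: $[y]$\\
$R^4$: & $S$: $[x]$ & $N\setminus S$: $[y]$
\end{tabular}
\end{center}
Let $\pi_x(S)=f(R^1,x)$. Proposition~\ref{prop:group}(1) for the group $N\setminus S$ shows that $f(R,x)\geq\pi_x(S)$ whenever $S$ reports $[x]$. In particular, $f(R^4,x)\geq\pi_x(S)$. For the group $S$, it shows that $\pi_x(S)\geq f(R^2,x)$.

In all profiles between $R^2$ and $R^3$, and in all profiles between $R^3$ and $R^4$, the alternative $y$ Pareto-dominates every alternative outside of $Y=\{x,y\}$. Proposition~\ref{prop:group}(2) gives $f(R^2)=f(R^3)=f(R^4)$. Altogether,
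\[
\pi_x(S)=f(R^2,x)=f(R^4,x).
\]
By the same argument, $\pi_y(N\setminus S)=f(R^4,y)$. Hence, $\pi_x(S)+\pi_y(N\setminus S)=1$ for all $x\neq y$. For any two alternatives $x$ and $x'$, we can pick $y\notin\{x,x'\}$ and conclude that $\pi_x(S)=\pi_{x'}(S)$. Calling this common value $\pi(S)$, we obtain Claims~(1), (2), and~(3).

For Claim~(4), the profile $R^1$ shows that $\pi(S)>0$ if $S$ is nominating and $\pi(S)=1$ if $S$ is decisive. Conversely, $\pi(S)>0$ makes $S$ nominating by Claim~(1). If $\pi(S)=1$, then $x$ has probability $1$ whenever $S$ reports $[x]$. By Proposition~\ref{prop:group}(3), this remains true when the voters in $S$ switch, one at a time, to arbitrary relations that uniquely top-rank $x$.

For Claim~(5), take distinct $x,y\in B$. Applied to $f^{N,B}$, the displayed equation shows that its number for $S$ is $f(R^5,x)$, where $S$ reports $x,B\setminus\{x\},*$ and $N\setminus S$ reports $y,B\setminus\{y\},*$ in $R^5$. In all profiles between $R^4$ and $R^5$, the alternative $y$ again dominates every alternative outside of $\{x,y\}$. Applying Proposition~\ref{prop:group}(2) to $S$ and then to $N\setminus S$ gives $f(R^5,x)=f(R^4,x)=\pi(S)$. The claim now follows from Claim~(4).\qed

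\end{document}
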